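# The toral Adams spectral sequence, one root at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from the known case of a torus, Greenlees constructed a finite Adams spectral sequence for rational $G$-spectra with toral isotropy, for every compact Lie group $G$. We give a short proof from the same starting point. His abelian model is cut out of the Weyl-equivariant torus model by one condition for each root, and this condition passes to injective hulls. It follows that the spectral sequence for $G$ is the Weyl-invariant part of the one for the maximal torus. No injective has to be realized by a $G$-spectrum.

## 1. Introduction

Let $G$ be a compact Lie group, not necessarily connected. Let $T$ be a maximal torus, $r=\dim T$, and $W=N_G(T)/T$. Spectra and cohomology are rational, subgroups are closed, and modules are graded. A $G$-spectrum $X$ is *toral* if its geometric fixed points $\Phi^HX$ are non-equivariantly contractible unless $H$ is conjugate to a subgroup of $T$.

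We write $\mathcal A(G)$ for Greenlees's category $\mathcal A(G,\mathrm{toral})$. Its definition, and that of the functor $\pi_*^{\mathcal A(G)}$, are recalled in §2.3. We prove the main theorem of [G].

**Theorem.**

(a) *The category $\mathcal A(G)$ is abelian, has enough injectives, and has injective dimension exactly $r$. The functor $\pi_*^{\mathcal A(G)}$ is a homology functor from $G$-spectra to $\mathcal A(G)$.*

(b) *For arbitrary toral $G$-spectra $X$ and $Y$ there is a natural, strongly convergent spectral sequence*
$$E_2^{s,t}=\operatorname{Ext}^{s,t}_{\mathcal A(G)}\big(\pi_*^{\mathcal A(G)}X,\ \pi_*^{\mathcal A(G)}Y\big)\ \Longrightarrow\ [X,Y]^G_{t-s}$$
*with edge homomorphism $\pi_*^{\mathcal A(G)}$. It is concentrated in $0\le s\le r$, so it collapses at $E_{r+1}$.*

### Previous work

For a torus, the spectral sequence was constructed in [T1] and the injective dimension was found in [T2]. Greenlees [G] deduced the general case from these results, having earlier treated $O(2)$ and $SO(3)$. Barnes, Greenlees and Kędziorek [BGK] later obtained a Quillen equivalence, by an argument that uses the results of [G]. I know of no proof of the theorem independent of [G].

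The proof in [G] passes through $N_G(T)$-spectra and has four main steps. (Section numbers refer to the first arXiv version.)

1. It constructs a right adjoint from the Weyl-equivariant torus model to $\mathcal A(G)$, using injective presentations and stable Koszul complexes (§7).
2. It shows that this adjoint models coinduction, using fixed points of induced spaces (§§10–11).
3. It realizes enough injectives by $G$-spectra (§13).
4. It computes maps into these spectra, which requires comparing the adjoint representations of Weyl groups with those of their tori (§§10, 14).

### What is new

The proof below needs none of these steps. We identify $\mathcal A(G)$ with the category of $W$-equivariant objects of $\mathcal A(T)$ that satisfy a *root condition* (Proposition 2). The key observation is that **the root condition passes to injective hulls** (Proposition 3). This gives the first of the two formulas
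$$\operatorname{Ext}_{\mathcal A(G)}=\big(\operatorname{Ext}_{\mathcal A(T)}\big)^W,\qquad [X,Y]^G_*=\big([X,Y]^T_*\big)^W .$$
The second is elementary. Taking $W$-invariants of the torus spectral sequence then proves the theorem.

Like [G], we take the torus case as known; it is stated in §2.2. Our other inputs are classical Lie theory and basic equivariant stable homotopy theory [LMS]. We use the definitions of [G] but none of its results.

Several auxiliary ideas are borrowed, and we prove each in the form needed.

- Lemma 1 is a version of Lonergan's descent criterion [Lo]; see also [Ga].
- Step 1 of Proposition 3 is the "essential" Maschke theorem of Lorenz and Passman; see [Pa].
- Lemmas 5 and 6, and the formula above for $\operatorname{Ext}^0$, have counterparts in [G, §§9, 11]. The toral acyclicity of $G/N_G(T)$ behind Lemma 6 is also used in [BGK].

## 2. Definitions and quoted results

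### 2.1. Lie theory

Let $\Gamma$ be a compact connected Lie group with maximal torus $T'$ and Weyl group $U$. Put $R=H^*(BT')=\mathbb Q[x_1,\dots,x_n]$ and $S=R^U$. The group $U$ acts faithfully on $R$ and is generated by the root reflections. We use two classical theorems.

**(L1)** [Bou, V.5] The ring $S$ is polynomial on homogeneous generators $f_1,\dots,f_n$, and $R$ is finite and free over $S$. The Jacobian $j=\det(\partial f_i/\partial x_k)$ is nonzero, and the alternating polynomials are exactly the elements of $Sj$.

**(L2)** [Bo] We have $H^*(B\Gamma)=S$ and $H^*(\Gamma/T')=R\otimes_S\mathbb Q$. Hence $\Gamma/N_\Gamma(T')$ is rationally acyclic. By Leray–Hirsch, $H^*_{T'}(A)=R\otimes_SH^*_\Gamma(A)$ for every $\Gamma$-space $A$, with $U$ acting on the first factor.

Now return to $G$. Each root $\alpha$ of its identity component gives a reflection $\sigma_\alpha\in W$, acting on characters of $T$ by
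$$\sigma_\alpha\chi=\chi-\langle\chi,\alpha^\vee\rangle\alpha. \tag{1}$$
In particular, $\sigma_\alpha$ fixes $\ker\alpha$ pointwise.

For $K\subseteq T$, let $Z_K$ be the identity component of the centralizer of $K$. Since $\operatorname{Aut}(K)$ is discrete, $Z_K$ is also the identity component of $N_G(K)$. It contains $T$, and its roots are the roots of $G$ that are trivial on $K$. Thus $\Gamma_K=Z_K/K$ is the identity component of $N_G(K)/K$. It has maximal torus $T/K$ and Weyl group
$$W_K^e=\langle\sigma_\alpha : K\subseteq\ker\alpha\rangle\subseteq W .$$

### 2.2. The torus case

We use the flag form of $\mathcal A(T)$, which is equivalent to the form in [T1, T2] by [T3].

A subgroup $L\subseteq K$ is *cotoral* if $K/L$ is a torus. A *flag* is a chain $F=(K_0\supset\dots\supset K_m)$ of cotoral inclusions of subgroups of $T$. Put $R(K)=H^*(B(T/K))$. A character $\chi$ of $T/K$ has an Euler class $c_\chi\in R(K)$.

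Let $R(F)$ be $R(K_m)$ with $c_\chi$ inverted for every character $\chi$ of $T/K_m$ that is nontrivial on $K_0$. For a subflag $F\subseteq F'$, the map $R(F)\to R(F')$ is a polynomial extension followed by a localization, so it is flat.

An object of $\mathcal A(T)$ is a diagram of $R(F)$-modules $N(F)$ with a continuity structure, such that
$$R(F')\otimes_{R(F)}N(F)\xrightarrow{\ \cong\ }N(F')\qquad\text{for all }F\subseteq F'. \tag{qce}$$
A *continuity structure* consists of $R(K)$-linear maps
$$\lambda_K:N(K)\longrightarrow\mathcal E_K^{-1}\prod_LN(L):=\operatorname*{colim}_{V^K=0}\ \prod_L\Sigma^{\dim_{\mathbb R} V^L}N(L)$$
that lift the structure maps $N(K)\to N(K\supseteq L)$ and are compatible with composition. Here $L$ runs over the cotoral subgroups of $K$, and $V$ over complex representations of $T$. The transition from $V$ to $V\oplus V'$ multiplies the $L$th factor by the Euler class of $(V')^L$. Morphisms respect all this structure. (One may also treat separately the $L$ with each given identity component. This makes no difference below.)

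The functor $\mathcal E_K^{-1}\prod_L$ is exact. So a subdiagram that satisfies (qce) and is preserved by the $\lambda_K$ inherits a continuity structure and is a subobject.

We quote the following from [T1], except for the exact injective dimension, which is from [T2].

**(A)** The category $\mathcal A(T)$ is abelian and has sums. Kernels, cokernels and sums are computed flag by flag.

**(B)** For each $K\subseteq T$ there is an injective object $I_K$ with
$$I_K(L)=R(K\supseteq L)\otimes_{R(K)}H_*(B(T/K))$$
for $L$ cotoral in $K$, and $I_K(L)=0$ otherwise. There are enough injectives that are sums of suspensions of the $I_K$. The injective dimension of $\mathcal A(T)$ is $r$.

**(C)** There is a sum-preserving homology functor $h=\pi_*^{\mathcal A(T)}$ from $T$-spectra to $\mathcal A(T)$, with
$$hX(K)=\pi_*^{T/K}\big(DE(T/K)_+\wedge\Phi^KX\big),$$
where $D$ denotes the dual. For a finite $T$-complex $A$ this gives $h(DA_+)(K)=H^*_{T/K}(A^K)$. Every $T$-spectrum $Y$ has an Adams tower, that is, a tower realizing an injective resolution of $hY$. For every $X$, the resulting spectral sequence
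$$\operatorname{Ext}^{s,t}_{\mathcal A(T)}(hX,hY)\Longrightarrow[X,Y]^T_{t-s}$$
converges strongly and has edge homomorphism $h$. As usual, from $E_2$ on it is independent of the tower and natural in $X$ and $Y$.

### 2.3. The model for $G$

An element $w\in W$ gives an automorphism of $T$. It therefore acts by transport of structure, written $w_*$, on $T$-spectra and on $\mathcal A(T)$. The canonically defined functor $h$ commutes with $w_*$.

Let $\mathcal A(T)[W]$ be the category of $W$-equivariant objects. These have semilinear maps $w:N(F)\to N(wF)$ that form an action and respect all the structure. Its morphism groups are $\operatorname{Hom}_{\mathcal A(T)}(M,N)^W$.

If $X$ is a $G$-spectrum and $w=nT$, multiplication by $n$ is an equivalence of $T$-spectra $w_*X\to X$. Its homotopy class depends only on $w$, because $T$ is connected and abelian. Thus $h$ sends $G$-spectra to $\mathcal A(T)[W]$, and $W$ acts on $[X,Y]^T_*$ by conjugation.

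For a flag $F$ with largest term $K$, the identity component of the normalizer of $F$ is $Z_K$. Accordingly, put
$$W_F^e=W_K^e,\qquad S(F)=R(F)^{W_F^e}.$$
If $F\subseteq F'$ then $W^e_{F'}\subseteq W^e_F$, so the $S(F)$ form a diagram of rings, called $\mathbb R_{inv}$ in [G].

By an *$S$-diagram* we mean a $W$-equivariant diagram of $S(F)$-modules $M(F)$ in which $W_F^e$ acts trivially on $M(F)$. For an $S$-diagram $M$ and a $W$-equivariant diagram $N$ of $R(F)$-modules, put
$$(\theta M)(F)=R(F)\otimes_{S(F)}M(F),\qquad(\Psi N)(F)=N(F)^{W_F^e}.$$

**Definition** ([G, §§6, 11]). An object of $\mathcal A(G)$ is an $S$-diagram $M$ satisfying (qce) with $S$ in place of $R$, together with an equivariant continuity structure on $\theta M$. Morphisms respect all this structure. For a $G$-spectrum $X$, put $\pi_*^{\mathcal A(G)}X=\Psi hX$.

In [G] the map $\lambda_K$ is specified by its restriction to $M(K)$, which is the same data. That $\Psi hX$ lies in $\mathcal A(G)$ is part of what we must prove.

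## 3. The root condition

When a reflection $\sigma_\alpha$ acts on a module $N$, write $N=N_\alpha^+\oplus N_\alpha^-$ for its eigenspaces. Since $\sigma_\alpha c_\alpha=-c_\alpha$, multiplication by $c_\alpha$ maps each eigenspace into the other.

**Lemma 1.** *Let $\Gamma,U,R,S$ be as in §2.1. For a $U$-equivariant $R$-module $N$, the following are equivalent.*

1. *The map $R\otimes_SN^U\to N$ is an isomorphism.*
2. *$N\cong R\otimes_SM$ for some $S$-module $M$ with trivial action.*
3. *For every root $\alpha$, the map $c_\alpha:N_\alpha^+\to N_\alpha^-$ is bijective.*

*Proof.* Clearly 1 implies 2. Also 2 implies 3, since $c_\alpha:R_\alpha^+\to R_\alpha^-$ is an isomorphism of $S$-modules.

Assume 3. Taking eigenspaces is exact, so the kernel and cokernel of $R\otimes_SN^U\to N$ also satisfy 3. They have no invariants, since the map is bijective on invariants. It therefore suffices to show that a module $N$ satisfying 3 with $N^U=0$ is zero. Let $J\subseteq R$ be its annihilator, a homogeneous $U$-stable ideal.

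*The ideal $J$ is generated by invariants.* For $f\in J$, write $f-\sigma_\alpha f=c_\alpha q$ with $q\in R_\alpha^+$. Then $c_\alpha qN_\alpha^+=0$, so $qN_\alpha^+=0$ by 3. As $N=N_\alpha^++c_\alpha N_\alpha^+$, we get $q\in J$. Thus every reflection acts trivially on $J/R_+J$, where $R_+$ is the augmentation ideal. By averaging, $J^U$ surjects onto $J/R_+J$. The graded Nakayama lemma gives $J=RJ^U$.

*The ideal $J$ contains the Jacobian $j$.* We use the classical Bezoutian. Write
$$f_i(x)-f_i(y)=\sum_ka_{ik}(x,y)(x_k-y_k),\qquad\det(a_{ik})=\sum_lu_l(x)v_l(y),$$
and substitute $y_k=wx_k$ for $w\in U$. If $w=1$, the determinant becomes $j$. If $w\ne1$, it becomes $0$, because the matrix kills the nonzero vector $(x_k-wx_k)_k$. Hence, for $z\in N$,
$$jz=\sum_{w\in U}\Big(\sum_lu_l\,w(v_l)\Big)wz=\sum_lu_l\sum_{w\in U}w(v_lz)\ \in\ R\cdot N^U=0 .$$

If $N\neq0$, these two facts give $j\in RS_+$. Projecting $S$-linearly onto the alternating polynomials gives $j\in S_+j$ by (L1). This is impossible for degree reasons. ∎

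Say that $N\in\mathcal A(T)[W]$ satisfies the **root condition** if
$$c_\alpha:N(K)_\alpha^+\longrightarrow N(K)_\alpha^-\quad\text{is bijective for every root $\alpha$ and every $K\subseteq\ker\alpha$.}$$
Let $\mathcal D$ be the full subcategory of such objects. Both sides are exact, sum-preserving functors of $N$. So $\mathcal D$ is closed under kernels, cokernels, extensions, sums and suspensions. In particular, it is abelian and its inclusion is exact.

**Proposition 2.** *The functor $\theta$ is an equivalence $\mathcal A(G)\simeq\mathcal D$, with inverse $\Psi$.*

*Proof.* For any $S$-diagram $M$, averaging gives $\Psi\theta M=M$. The (qce) map of $\theta M$ for $F\subseteq F'$ is obtained from that of $M$ by applying $R(F')\otimes_{S(F')}-$. Conversely, that of $M$ is recovered by taking $W^e_{F'}$-invariants. So $M$ satisfies (qce) if and only if $\theta M$ does. By Lemma 1 for the groups $\Gamma_K$, the functor $\theta$ takes $\mathcal A(G)$ into $\mathcal D$.

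Now let $N\in\mathcal D$, and let $F$ have largest term $K$. By (qce) and Lemma 1,
$$N(F)=R(F)\otimes_{R(K)}N(K)=R(F)\otimes_{S(K)}\Psi N(K).$$
Taking invariants under $W_F^e=W_K^e$ gives $\Psi N(F)=S(F)\otimes_{S(K)}\Psi N(K)$. Hence $\theta\Psi N\to N$ is an isomorphism, and so $\Psi N$ satisfies (qce). Continuity structures, and the maps preserving them, correspond by definition. ∎

## 4. Injective hulls

Recall that a subobject is *essential* if it has nonzero intersection with every nonzero subobject.

**Proposition 3.** *Every $N\in\mathcal D$ embeds in an object $I\in\mathcal D$ that is injective in $\mathcal A(T)$.*

*Proof.* The forgetful functor $\mathcal A(T)[W]\to\mathcal A(T)$ has $M\mapsto\bigoplus_ww_*M$ as both left and right adjoint. Both functors are exact, so both preserve injectives, and $\mathcal A(T)[W]$ has enough injectives. Directed unions and intersections of pairs of subobjects are computed flag by flag, so the usual Zorn's lemma argument provides injective hulls.

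Let $N\subseteq I$ be the injective hull in $\mathcal A(T)[W]$. Then $I$ is injective in $\mathcal A(T)$. We show that it satisfies the root condition.

**Step 1: $N$ is also essential in $I$ in the category $\mathcal A(T)$.** Choose a subobject $C\subseteq I$ in $\mathcal A(T)$ that is maximal subject to $C\cap N=0$. Then $N\oplus C$ is essential in $I$. So is the finite intersection
$$N'=\bigcap_{w\in W}w(N\oplus C),$$
which is $W$-stable and contains $N$. Average the projection $N'\subseteq N\oplus C\to N$ over $W$ to obtain an equivariant retraction $N'\to N$. Its kernel is a $W$-stable subobject of $I$ meeting $N$ trivially, so it is zero. Thus $N=N'$, which is essential.

Now fix a root $\alpha$, and write $\sigma=\sigma_\alpha$ and $c=c_\alpha$.

**Step 2: $c:I(L)^+_\alpha\to I(L)^-_\alpha$ is surjective for $L\subseteq\ker\alpha$.** It suffices to show that $c$ is surjective on $I(L)$. By (B), $I$ is a retract in $\mathcal A(T)$ of a sum of suspensions of the $I_K$. So it suffices to check this on $I_K(L)$, for $L$ cotoral in $K$.

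If $K\not\subseteq\ker\alpha$, then $c$ is a unit of $R(K\supseteq L)$. If $K\subseteq\ker\alpha$, then $c$ is a nonzero element of the domain $R(K)$, so it acts surjectively on the graded dual $H_*(B(T/K))$. In both cases it is surjective on $I_K(L)$.

**Step 3: the same map is injective.** Say that a flag *lies in* $\ker\alpha$ if all its terms do. For such a flag $F$, formula (1) shows that $\sigma$ fixes $F$ and acts trivially on $R(F)/(c)$. Hence
$$B(F)=\{z\in I(F): cz=0,\ \sigma z=z\}$$
is an $R(F)$-submodule of $I(F)$. For all other flags put $B(F)=0$. We claim that $B$ is a subobject of $I$ in $\mathcal A(T)$.

First we check that $B$ is a subdiagram satisfying (qce). Let $F\subseteq F'$.

- If $F$ does not lie in $\ker\alpha$, then neither does $F'$, and both modules are zero.
- If $F$ lies in $\ker\alpha$ and $F'$ does not, then $c$ is a unit in $R(F')$. So $B(F)$ maps to zero in $I(F')$, and $R(F')\otimes_{R(F)}B(F)=0=B(F')$.
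- If both lie in $\ker\alpha$, flatness gives
$$R(F')\otimes_{R(F)}\ker\big(c\,|\,I(F)\big)=\ker\big(c\,|\,I(F')\big).$$
On the left $\sigma$ acts as $1\otimes\sigma$, since it is trivial on $R(F')/(c)$. Taking fixed points gives (qce).

Next we check that $\lambda_K$ preserves $B$. We may assume $K\subseteq\ker\alpha$, so that every $L\subseteq K$ is also contained in $\ker\alpha$. The representations $V\oplus\sigma V$ are cofinal in the colimit defining $\mathcal E_K^{-1}\prod_LI(L)$, and on the corresponding terms $c$ and $\sigma$ act factor by factor. Products and filtered colimits are exact, so the common kernel of $c$ and $\sigma-1$ on this colimit is $\mathcal E_K^{-1}\prod_LB(L)$. Since $\lambda_K$ commutes with $c$ and $\sigma$, it maps $B(K)$ into this kernel. This proves the claim.

The root condition for $N$ gives $B(K)\cap N(K)=0$ for every $K$, so $B\cap N=0$ by (qce). By Step 1, $B=0$. This is the required injectivity. ∎

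**Corollary 4.** *The category $\mathcal D$ has enough injectives, and for $M,N\in\mathcal D$ there is a natural isomorphism*
$$\operatorname{Ext}^{s,t}_{\mathcal D}(M,N)\cong\operatorname{Ext}^{s,t}_{\mathcal A(T)}(M,N)^W. \tag{2}$$
*The injective dimension of $\mathcal D$ is exactly $r$.*

*Proof.* If $I\in\mathcal D$ is injective in $\mathcal A(T)$, then $\operatorname{Hom}_{\mathcal D}(-,I)=\operatorname{Hom}_{\mathcal A(T)}(-,I)^W$ is exact. So $I$ is injective in $\mathcal D$.

Since $\mathcal D$ is closed under cokernels, Proposition 3 gives a resolution of $N$ in $\mathcal D$ that is an injective resolution in both categories. Invariants commute with cohomology, which proves (2). By (B), the injective dimension is at most $r$.

For the lower bound, take $R=H^*(BT)$, $U=W_1^e$ and $S=R^U$. The subgroup $U$ is normal in $W$. Placing an $R_+$-power torsion module at the flag $(1)$, and zero elsewhere, embeds such modules fully and exactly in $\mathcal A(T)$. This embedding sends $H_*(BT)$ to $I_1$. A finite-dimensional module has an injective resolution by finite sums of suspensions of $H_*(BT)$. So for finite-dimensional modules, $\operatorname{Ext}_{\mathcal A(T)}=\operatorname{Ext}_R$.

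The finite-dimensional $W$-equivariant modules $P=R\otimes_S\mathbb Q$ and $P'=P\otimes\mathbb Q[W/U]$ lie in $\mathcal D$ by Lemma 1. By (2) and (L1),
$$\operatorname{Ext}^{r,*}_{\mathcal D}(P,P')=\operatorname{Ext}^{r,*}_R(P,P')^W=\operatorname{Ext}^{r,*}_R(P,P)^U=\operatorname{Ext}^{r,*}_S(\mathbb Q,P^U)=\operatorname{Ext}^{r,*}_S(\mathbb Q,\mathbb Q).$$
This is nonzero, since $S$ is polynomial on $r$ generators. ∎

## 5. Two facts about $G$-spectra

**Lemma 5.** *For every $G$-spectrum $X$, the object $hX$ lies in $\mathcal D$.*

*Proof.* By the closure properties of $\mathcal D$, the $G$-spectra with this property form a localizing subcategory. The duals of the orbits generate all $G$-spectra, because duality is an anti-equivalence of finite $G$-spectra. So we may take $X=DA_+$ with $A=G/H$.

The compact manifold $A$ is a finite $T$-complex, and $\Gamma_K$ acts on $A^K$. By (C) and (L2),
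$$hX(K)=H^*_{T/K}(A^K)=R(K)\otimes_{S(K)}H^*_{\Gamma_K}(A^K),$$
with $W_K^e$ acting on the first factor. Now apply Lemma 1. ∎

**Lemma 6.** *If $X$ is toral and $Y$ is any $G$-spectrum, restriction is an isomorphism*
$$[X,Y]^G_*\xrightarrow{\ \cong\ }\big([X,Y]^T_*\big)^W .$$

*Proof.* The group $W$ acts freely on the right of $G/T$, by $G$-maps. Under the adjunction $[G/T_+\wedge X,Y]^G_*=[X,Y]^T_*$, this action becomes conjugation. Let $Q$ be the summand of the spectrum $G/T_+$ split off by the idempotent $|W|^{-1}\sum_ww$. Then
$$[Q\wedge X,Y]^G_*=\big([X,Y]^T_*\big)^W,$$
and restriction is induced by the projection $p:Q\to S^0$. It suffices to show that $p\wedge X$ is an equivalence, which we check on geometric fixed points. Since $X$ is toral, we need only show that $\Phi^Kp$ is a non-equivariant equivalence for $K\subseteq T$.

We have $\pi_*\Phi^KQ=H_*\big((G/T)^K/W\big)$. The map $gT\mapsto gTg^{-1}$ identifies $(G/T)^K/W$ with the space of maximal tori of $G$ containing $K$. Any such torus lies in $Z_K$. Conversely, every maximal torus of the connected group $Z_K$ contains its central subgroup $K$. So this space is $Z_K/N_{Z_K}(T)$, which is rationally acyclic by (L2). ∎

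## 6. Proof of the theorem

By Proposition 2 we may identify $\mathcal A(G)$ with $\mathcal D$. By Lemma 5, the functor $\pi_*^{\mathcal A(G)}=\Psi h$ takes values in $\mathcal A(G)$ and corresponds to the homology functor $h$. Part (a) now follows from Corollary 4.

For (b), let $X$ and $Y$ be toral, and let $E(X,Y)$ be the spectral sequence (C) of their underlying $T$-spectra. By (B), it is concentrated in $0\le s\le r$. As it converges strongly, the filtration of its target is finite:
$$[X,Y]^T_*=\mathrm{Fil}^0\supseteq\dots\supseteq\mathrm{Fil}^{r+1}=0 .$$

Transport of structure along $w\in W$ carries Adams towers to Adams towers. Together with the equivalences $w_*X\simeq X$ and $w_*Y\simeq Y$, it gives an automorphism
$$E(X,Y)\cong E(w_*X,w_*Y)\cong E(X,Y).$$
On $E_2$, and on the filtered target, this is the conjugation action of $w$. A map of spectral sequences is determined by its effect on $E_2$, so these automorphisms form an action of $W$.

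Taking $W$-invariants is exact on rational vector spaces. Hence $E(X,Y)^W$ is a spectral sequence, concentrated in $0\le s\le r$. It converges strongly to $([X,Y]^T_*)^W$, with the finite filtration $(\mathrm{Fil}^s)^W$. By Lemma 6, this target is $[X,Y]^G_*$. By (2), the $E_2$-term is
$$\operatorname{Ext}^{s,t}_{\mathcal A(T)}(hX,hY)^W=\operatorname{Ext}^{s,t}_{\mathcal A(G)}\big(\pi_*^{\mathcal A(G)}X,\ \pi_*^{\mathcal A(G)}Y\big).$$
Naturality and the description of the edge homomorphism are inherited from (C). ∎

**Remark.** This is the same spectral sequence as the one in [G]. By Proposition 3, every injective of $\mathcal D$ is a retract of an injective of $\mathcal A(T)$. So any tower of $G$-spectra realizing an injective resolution in $\mathcal A(G)$ restricts to an Adams tower for $T$. By Lemma 6, the exact couple obtained by applying $[X,-]^G_*$ to it is the $W$-invariant part of the one obtained by applying $[X,-]^T_*$.
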